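\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Emb}{\mathcal{E}_{p'}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}

\title{The index of a just infinite Sylow subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a just infinite pro-$p$ group. Reid showed that $|G:S|$ is bounded as $G$ ranges over the profinite groups with Sylow subgroup $S$ and trivial $p'$-core. We give a short proof of this theorem and of its more general form. The preprint version of the theorem asserts further that these groups $G$ fall into finitely many isomorphism classes. We show that this assertion is false: a just infinite pro-$2$ group can have index $3$ in continuum many non-isomorphic just infinite groups.
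\end{abstract}

\section{Introduction}

How much of a profinite group $G$ is determined by a $p$-Sylow subgroup $S$? Nothing can be said about the largest normal pro-$p'$ subgroup $\rO_{p'}(G)$, so it is usual to factor it out. Following Reid (\cite{ReiA}), we write $\Emb(S)$ for the class of profinite groups $G$ with $p$-Sylow subgroup $S$ and $\rO_{p'}(G)=1$. There are two senses in which this class might be small.

\begin{que}\label{qindex}Is $|G:S|$ bounded on $\Emb(S)$?\end{que}

\begin{que}\label{qiso}Do the groups in $\Emb(S)$ fall into finitely many isomorphism classes?\end{que}

The main results of \cite{ReiA}, Theorems 1.6 and 1.7, concern groups $S$ with few normal subgroups. They are stated there as answers to Question~\ref{qiso}. Their proofs answer Question~\ref{qindex} and then appeal to \cite[Corollary 1.3]{ReiA}, according to which the two questions are equivalent for finitely generated $S$. The journal version \cite{ReiJ} is instead framed in terms of Question~\ref{qindex}. Our first aim is a short proof of both results in this form, under the original hypotheses.

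Recall that a \emph{component} of $G$ is a perfect subnormal subgroup that is simple modulo its centre, and that $G$ is \emph{$p$-separable} if its non-abelian composition factors are $p'$-groups. An infinite profinite group is \emph{just infinite} if its non-trivial closed normal subgroups are open.

\begin{thm}[Reid]\label{main}Let $S$ be an infinite finitely generated pro-$p$ group for which the set
\[ \mcK=\{K \unlhd S \mid K \text{ is open and } K \not\le \Phi(S)\} \]
is finite.
\begin{enumerate}[(i)]
\item No group in $\Emb(S)$ has a component.
\item The index $|G:S|$ is bounded on the $p$-separable groups in $\Emb(S)$.
\item If every term of the derived series of $S$ is open, then $|G:S|$ is bounded on $\Emb(S)$.
\end{enumerate}
\end{thm}

\begin{thm}[Reid]\label{ji}If $S$ is a just infinite pro-$p$ group, then $|G:S|$ is bounded on $\Emb(S)$. This class consists of the just infinite groups with $p$-Sylow subgroup $S$.\end{thm}

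Three ideas in the proof are taken from \cite{ReiA}: the use of Tate's theorem, the action of $G$ on the Frattini quotient of $\rO_p(G)$, and a bound on the derived length of Sylow subgroups of simple groups. The simplification is that it is enough to examine one minimal normal subgroup of $G/\rO_p(G)$, while faithfulness of the action follows from a transfer into a central subgroup. We therefore need neither the theory of the generalised pro-Fitting subgroup, nor the division into Frattini and non-Frattini embeddings, nor the action on the $p$-layer. Part (iii) still depends on the classification of finite simple groups. In \cite{ReiA} the bound on derived length comes from Zassenhaus's theorem on soluble linear groups and a result on degrees of representations quoted from \cite{ReiT}; here it is proved directly from the Weyl group.

Our second aim is to show that the remaining assertion of \cite[Theorems 1.6 and 1.7]{ReiA}, the finiteness of the number of isomorphism classes, is false.

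\begin{thm}\label{counter}There is a just infinite pro-$2$ group $S$ that has index $3$ in $2^{\aleph_0}$ pairwise non-isomorphic just infinite prosoluble groups.\end{thm}

Thus Questions~\ref{qindex} and~\ref{qiso} have different answers, and the bounds above cannot be upgraded to finiteness statements. We know of no earlier example of this kind. Theorems~\ref{main} and~\ref{ji} are proved in Sections~\ref{simplesec} and~\ref{boundsec}; the construction for Theorem~\ref{counter}, in Section~\ref{extsec}, is independent of them. Numbered references and comparisons of proofs are to the preprint \cite{ReiA}; for \cite{ReiJ} we rely on the published abstract.

\section{Preliminaries}

Subgroups of profinite groups are understood to be closed, and generation is topological. We write $d(G)$ for the least number of generators of $G$, $G^{(n)}$ for the terms of the derived series, $\rO_p(G)$ for the largest normal pro-$p$ subgroup, and $\rO^p(G)$ for the smallest normal subgroup with pro-$p$ quotient. Groups act on the left, ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$.

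\begin{thm}[Tate \cite{Tat}]\label{tate}Let $N$ be a normal subgroup of a profinite group $G$ with $p$-Sylow subgroup $S$. If $N \cap S \le \Phi(S)$, then $\rO^p(N)$ is a pro-$p'$ group.\end{thm}

\begin{proof}For finite groups see \cite[IV.4.7]{Hup}. The hypothesis says that $\Phi(S)$ contains a $p$-Sylow subgroup of $N$, so it passes to every finite quotient of $G$. The general case follows.\end{proof}

\begin{lem}[{\cite[Proposition 5.5]{DDMS}}]\label{burnside}If $P$ is a finitely generated pro-$p$ group, then the automorphisms of $P$ acting trivially on $P/\Phi(P)$ form a pro-$p$ group.\end{lem}

\section{Sylow subgroups of finite simple groups}\label{simplesec}

\begin{lem}\label{sym}Let $H$ be a finite group with an abelian normal subgroup $B$ such that $H/B$ is a direct product of symmetric groups. Let $T$ be a $p$-Sylow subgroup of a subgroup of index at most $2$ in $H$. Then $T$ has derived length at most $d(T)+2$.\end{lem}

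\begin{proof}Take a $p$-Sylow subgroup $R \ge T$ of $H$, so that $d(R) \le d(T)+1$. Then $RB/B$ is a direct product of iterated wreath products $C_p \wr \dots \wr C_p$. Such a wreath product with $k$ terms has derived length at most $k$, and it maps onto $C_p^k$, so $k \le d(R)$.\end{proof}

\begin{prop}\label{simple}There is a function $f$ such that $T^{(f(d))}=1$ whenever $T$ is a $p$-Sylow subgroup of a finite simple group and $d(T) \le d$.\end{prop}

\begin{proof}We may ignore the abelian simple groups and any finite number of others, and Lemma~\ref{sym} covers the alternating groups. By the classification, there remain the groups $\bG^F/\rZ(\bG^F)$, where $\bG$ is a simply connected simple algebraic group, of rank $l$ say, and $F$ is a Steinberg endomorphism. (For the standard structure of these groups see \cite[Chapters 21--25]{MT}.) The centre is $2$-generated, so on replacing $d$ by $d+2$ we may take $T$ to be a $p$-Sylow subgroup of $\bG^F$.

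Suppose $\bG$ has characteristic $p$. Then $T=\bU^F$, where $\bU$ is the unipotent radical of an $F$-stable Borel subgroup. Modulo the non-simple root subgroups, $\bU$ is the direct product of the $l$ simple root subgroups, which $F$ permutes in orbits of length at most $3$. By the Lang--Steinberg theorem, $T$ maps onto the group of $F$-fixed points of this quotient, which has one non-trivial direct factor for each orbit. Hence $l \le 3d$. This bounds $\dim \bU$, and with it the nilpotency class of $\bU$.

In any other characteristic, $T$ normalises an $F$-stable maximal torus $\bT$, by \cite[II.5.19]{SS}. Put $W=\rN_{\bG}(\bT)/\bT$. Since $\rN_{\bG}(\bT)^F/\bT^F \cong W^F$, the quotient of $T$ by the abelian group $T \cap \bT$ is a $p$-Sylow subgroup of $W^F$. If $l \le 8$, then $|W|$ is bounded. If $l>8$, then $W$ has index at most $2$ in a group $W^*$ equal to $\Sym(l+1)$ or $C_2 \wr \Sym(l)$, and $F$ acts on $W$ as conjugation by some $w \in W^*$. (The diagram symmetry is induced by the longest element in type $A$, and by a sign change in type $D$.) So $W^F$ has index at most $2$ in $\rC_{W^*}(w)$. This centraliser is a direct product of groups $B_i \wr \Sym(m_i)$ with $B_i$ abelian, one for each type of (signed) cycle of $w$. Now apply Lemma~\ref{sym}.\end{proof}

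\section{Bounding the index}\label{boundsec}

\begin{lem}\label{core}Let $S$ and $\mcK$ be as in Theorem~\ref{main}, let $G \in \Emb(S)$ and put $P=\rO_p(G)$.
\begin{enumerate}[(i)]
\item $P$ is open in $G$, and $N \cap S \in \mcK$ for every normal subgroup $N \not\le P$ of $G$.
\item $G/P$ acts faithfully on $P/\Phi(P)$. In particular, $|G:S| \le |\GL(d(P),p)|$.
\end{enumerate}
\end{lem}

\begin{proof}(i) Let $N \unlhd G$. If $N \cap S \le \Phi(S)$, then $\rO^p(N) \le \rO_{p'}(G)=1$ by Theorem~\ref{tate}, so $N \le P$. As $\Phi(S)$ is open in $S$, this applies to some open $N$, and so $P$ is open. If $N \cap S \not\le \Phi(S)$, then all the open normal subgroups of $S$ containing $N \cap S$ belong to the finite set $\mcK$. Their intersection $N \cap S$ is therefore open, and belongs to $\mcK$.

(ii) Suppose $C=\rC_G(P/\Phi(P))$ is larger than $P$. Then $C$ is not pro-$p$, so $D=\rO^p(C)$ is not contained in $P$. By (i), $Z=D \cap P$ is open in $G$. By Lemma~\ref{burnside}, $D$ centralises $P$, so $Z$ is central in $D$, and the transfer $D \to Z$ is the map $x \mapsto x^{|D:Z|}$. This homomorphism is trivial, because $D=\rO^p(D)$. Thus $Z$ is a finitely generated abelian pro-$p$ group of finite exponent, and hence finite. This is impossible for an open subgroup of the infinite group $S$.\end{proof}

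\begin{proof}[Proof of Theorem~\ref{main}]Let $G \in \Emb(S)$ and $P=\rO_p(G)$.

(i) If $Q$ is a component, then subnormality gives $[P,Q,\dots,Q] \le P \cap Q \le \rZ(Q)$ for a sufficiently long commutator. So the perfect group $Q$ acts unipotently, hence trivially, on $P/\Phi(P)$. Lemma~\ref{core}(ii) gives $Q \le P$, which is absurd.

(ii) and (iii). By Lemma~\ref{core}(ii), it suffices to confine $P$ to a finite set of open subgroups of $S$. We may assume $G \ne P$. Let $N/P$ be a minimal normal subgroup of $G/P$; it is a direct power of a simple group $L$, and is not a $p$-group. By Lemma~\ref{core}(i), $K=N \cap S$ belongs to $\mcK$. Moreover, $K/P$ is a direct power of a $p$-Sylow subgroup $T$ of $L$.

If $G$ is $p$-separable, then $T=1$, so $P=K \in \mcK$. This proves (ii).

For (iii), choose $d$ and $m$ so that every member of $\mcK$ is $d$-generated and contains $S^{(m)}$. Then $d(T) \le d$, so Proposition~\ref{simple} gives
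\[ P \ge K^{(f(d))} \ge S^{(m+f(d))}. \]
The last group is open in $S$ and does not depend on $G$.\end{proof}

\begin{proof}[Proof of Theorem~\ref{ji}]Since $S$ is not elementary abelian, $\Phi(S)$ is non-trivial and hence open. So $S$ is finitely generated. For $x \in S \setminus \Phi(S)$, the normal closure $N_x$ of $x$ is open, and $N_y=N_x$ for all $y$ in the neighbourhood $x\Phi(N_x)$ of $x$. By compactness of $S \setminus \Phi(S)$, there are only finitely many subgroups $N_x$. Every member of $\mcK$ contains one of them, so $\mcK$ is finite.

If $S$ is insoluble, then Theorem~\ref{main}(iii) applies. Otherwise $S$ has an open abelian normal subgroup $B$. Then $d(P) \le d(B)+\log_p|S:B|$ for every $P \le S$, and Lemma~\ref{core}(ii) gives the bound.

Finally, a non-trivial normal subgroup of $G \in \Emb(S)$ meets the open subgroup $S$ non-trivially, so it is open. Conversely, if $G$ is just infinite with $p$-Sylow subgroup $S$, then $\rO_{p'}(G)$ has infinite index, so it is trivial.\end{proof}

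\section{Extensions with a common Sylow subgroup}\label{extsec}

We now turn to Theorem~\ref{counter}. The starting point is an observation of Losey and Stonehewer (\cite{LS}; see also \cite{Bur}): the quaternion subgroup of $\GL(2,3)$ has complements that are not conjugate, although their Sylow subgroups are. We shall choose between two such complements independently at every level of a rooted tree. Write $\Sigma=\Sym(3)$.

\begin{lem}\label{finite}There are a finite $2$-group $A$ and faithful actions $\rho_0,\rho_1:\Sigma \to \Aut(A)$ such that:
\begin{enumerate}[(i)]
\item $\rho_0(t)=\rho_1(t)$ for some involution $t \in \Sigma$;
\item $\rho_0$ and $\rho_1$ induce the same action on $A/A'$;
\item some $z \in A$ of order $8$ is fixed by both actions;
\item the numbers $c_0$ and $c_1$ of fixed points of $\rho_0(\Sigma)$ and $\rho_1(\Sigma)$ on $A$ are different.
\end{enumerate}
\end{lem}

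\begin{proof}Let $\Gamma=\GL(2,3)$ and $Q=\rO_2(\Gamma) \cong Q_8$, and identify $\Sigma$ with $\Gamma/Q$. The subgroups
\[ H_0=\left\{\begin{pmatrix}1&*\\0&\pm1\end{pmatrix}\right\}, \qquad H_1=\left\{\begin{pmatrix}1&0\\ *&\pm1\end{pmatrix}\right\} \]
are complements to $Q$, and both contain $\mathrm{diag}(1,-1)$. Let $Y$ be the set of non-zero vectors of $\mathbb{F}_3^2$, and let $\Gamma$ act on the group $M$ of all functions $\varphi:Y \to Q$ by $(g\varphi)(y)=g\varphi(g^{-1}y)g^{-1}$. Put $A=(M \rtimes Q) \times \langle z \rangle$, with $z$ of order $8$. Let $\rho_i$ be the action of $H_i \cong \Gamma/Q$ on $A$ by conjugation in $(M \rtimes \Gamma) \times \langle z \rangle$. Then (i) and (iii) are clear, and (ii) holds because $Q$ acts on $A$ by inner automorphisms.

A non-trivial element $h \in H_i$ is a transvection or a reflection, with centraliser $C_6$ or $C_2 \times C_2$ in $\Gamma$. So $\rC_Q(h)=\{\pm1\}$; in particular $\rho_i$ is faithful. An $H_i$-fixed function is specified by its value at one point $y$ of each orbit, and this value can be any element of $Q$ centralising the stabiliser of $y$. There are thus $8$ choices for a regular orbit and $2$ for any other. The orbit lengths on $Y$ are $1,1,6$ for $H_0$ and $2,3,3$ for $H_1$, so $|\rC_M(H_0)|=32$ and $|\rC_M(H_1)|=8$. Since $c_i=|\rC_M(H_i)| \cdot 2 \cdot 8$, this proves (iv).\end{proof}

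\begin{defn}Regard $A$ as an alphabet, write $e$ for its identity element, and write $e^n$ for the word consisting of $n$ copies of $e$. Let $\mathcal{T}$ be the rooted tree of finite words. The profinite group $\Aut(\mathcal{T})$ acts faithfully on the Cantor space $\Omega$ of infinite words $x_1x_2\dots$. Given $g \in \Aut(\mathcal{T})$ and a finite word $v$, define $g|_v$ by $g(v\omega)=g(v)\,g|_v(\omega)$. Let $v*g$ be the automorphism that sends $v\omega$ to $v\,g(\omega)$ and is trivial outside $v\Omega$.

Embed $A$ in $\Aut(\mathcal{T})$ by left multiplication on the first letter. Let $w$ be the letter $z^3$, and for $a \in A$ put
\[ \tilde a=\prod_{n \ge 0}(e^nz*a)(e^nw*a). \]
Let $P$ be the closed subgroup generated by all $a$ and $\tilde a$. It lies in the iterated wreath product of copies of $A$, so it is a pro-$2$ group, and it is generated by finitely many elements of finite order.\end{defn}

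This is a variant of the spinal construction of branch groups (see \cite{BGS}). The next proof uses two familiar devices: translates of a support that overlap in just one point, as in \cite{NN}, and the double commutator argument for branch groups, as in \cite{Gri}.

\begin{lem}\label{branch}Let $v$ be a finite word and let $\xi=eee\dots \in \Omega$.
\begin{enumerate}[(i)]
\item We have $g|_v \in P$ for all $g \in P$, and every element of $P$ has the form $g|_v$ for some $g \in P$ fixing $v$. The group $P$ is transitive on $\Omega$.
\item $v*P' \le P'$.
\item $P'$ is transitive on $x\Omega$ for each letter $x$, and $P''$ is open in $P$.
\item Every subgroup $G$ of $\Aut(\mathcal{T})$ containing $P$ with finite index is just infinite.
\item The orbits of the stabiliser $P_\xi$ on $\Omega \setminus \{\xi\}$ are the sets $e^{n-1}x\Omega$, for $n \ge 1$ and $x \in A \setminus \{e\}$.
\end{enumerate}
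\end{lem}

\begin{proof}For $y,a \in A$ we have
\begin{equation}\label{rec} {}^y\tilde a=(y*\tilde a)\,((y \cdot z)*a)\,((y \cdot w)*a), \end{equation}
where the dot denotes multiplication in $A$. So ${}^y\tilde a$ moves only words whose first letter lies in $y\Delta$, where $\Delta=\{e,z,z^3\}$.

(i) Let $P_1$ be the subgroup generated by the elements \eqref{rec}. Then $P_1 \unlhd P$ and $P=P_1A$. Also $P_1$ lies in $\prod_{x \in A}x*P$ and projects onto every factor. The first sentence follows by induction on the length of $v$, as does transitivity on the words of each length. Transitivity on $\Omega$ follows by compactness.

(ii) The subgroup $J=\{g \in P \mid x*g \in P'\}$ is independent of the letter $x$, as we see by conjugating by $A$. It is normal in $P$, as we see by conjugating by $P_1$. Since $\Delta \cap z\Delta=\{z\}$ and $\Delta \cap z^2\Delta=\{w\}$, for $a,b \in A$ we have
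\begin{gather*}
[\tilde a,{}^z\tilde b]=z*[a,\tilde b], \qquad [\tilde a,{}^{z^2}\tilde b]=w*[a,b],\\
[\tilde a,\tilde b]=(e*[\tilde a,\tilde b])(z*[a,b])(w*[a,b]).
\end{gather*}
These show in turn that $J$ contains $[a,\tilde b]$, $[a,b]$ and $[\tilde a,\tilde b]$. Hence $J \ge P'$, and (ii) follows by induction.

(iii) As $\Delta \cap z^4\Delta=\emptyset$, the element $g=[\tilde a,z^4]$ of $P' \cap P_1$ has $g|_e=\tilde a$ and $g|_z=a$. Conjugating by $A$, we find that $P' \cap P_1$ projects onto every factor $x*P$. This gives the transitivity. Together with (ii), it also gives $P'' \ge \prod_{x \in A} x*[P',P]$. Now $P/[P',P]$ is finite, being nilpotent and generated by finitely many elements of finite order. So $P''$ contains a subgroup of finite index in $P_1$.

(iv) Let $1 \ne g \in N \unlhd G$, and choose a word $u$, of length $n$ say, with $g(u) \ne u$. For $h,k \in u*P'$, the element ${}^gh$ is supported in $g(u)\Omega$, so $[h,k]=[[h,g],k] \in N$. Thus $N \ge u*P''$, and by (i) the same holds for every word $u$ of length $n$. The subgroup of $P$ fixing all these words is open and lies in $\prod_u u*P$, in which $\prod_u u*P''$ has finite index by (iii). Hence $N$ is open. Also $G$ is infinite by (i).

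(v) An element of $P_\xi$ acts on the letter following $e^{n-1}$ by a left multiplication that fixes $e$, so it preserves each set $e^{n-1}x\Omega$. By (i), it suffices to prove transitivity when $n=1$. The subgroup $x*P'$ of $P_\xi$ is transitive on the words with first letter $x$ and any given second letter, by (iii), so it remains to move the second letter. For $y=x \cdot z^{-1}$ and for $y=x \cdot z^{-3}$, the element ${}^y\tilde a$ acts on $x\Omega$ as $x*a$. The two sets $y\Delta$ meet only in $x$, so one of them omits $e$. For that choice of $y$ we have ${}^y\tilde a \in P_\xi$ for all $a \in A$.\end{proof}

To distinguish our groups we use the following reconstruction theorem. (A version for groups acting on rooted trees is given in \cite{LN}.)

\begin{thm}[Rubin {\cite[Corollary 3.5]{Rub}}; see also \cite{BEM}]\label{rubin}Let $G_1$ and $G_2$ be groups of homeomorphisms of a Cantor space $\Omega$. Suppose that for $i=1,2$, for every open set $U$ and for every $\omega \in U$, the closure of the orbit of $\omega$ under the elements of $G_i$ supported in $U$ is a neighbourhood of $\omega$. Then every isomorphism $G_1 \to G_2$ is conjugation by a homeomorphism of $\Omega$.\end{thm}

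\begin{proof}[Proof of Theorem~\ref{counter}]Let $\epsilon=(\epsilon_1,\epsilon_2,\dots)$ be a sequence of zeros and ones. For $\sigma \in \Sigma$, let $\sigma_\epsilon \in \Aut(\mathcal{T})$ act on the $n$-th letter of every word by $\rho_{\epsilon_n}(\sigma)$. These elements form a group $\Sigma_\epsilon \cong \Sigma$. There are three steps.

\emph{(a) $\Sigma_\epsilon$ normalises $P$.}

For $a \in A$ and a word $v$ of length $n$, conjugation by $\sigma_\epsilon$ takes $v*a$ to $\sigma_\epsilon(v)*\rho_{\epsilon_{n+1}}(\sigma)(a)$. In particular, $\sigma_\epsilon$ normalises $A$. It also fixes the words $e^nz$ and $e^nw$. So by Lemma~\ref{finite}(ii), writing $b=\rho_0(\sigma)(a)$, we have
\[ {}^{\sigma_\epsilon}\tilde a=\tilde b\prod_{n \ge 0}(e^nz*a_n)(e^nw*a_n) \]
for some $a_n \in A'$. Every factor of the convergent product lies in $P'$ by Lemma~\ref{branch}(ii). Hence ${}^{\sigma_\epsilon}\tilde a \in \tilde bP'$.

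\emph{(b) The groups $G_\epsilon=P\Sigma_\epsilon$ have a common $2$-Sylow subgroup $S$ of index $3$.}

Since $\rO_2(\Sigma)=1$, we have $G_\epsilon=P \rtimes \Sigma_\epsilon$, a prosoluble group. The element $t_\epsilon$ does not depend on $\epsilon$, by Lemma~\ref{finite}(i), so we may take $S=P\langle t_\epsilon \rangle$. Both $S$ and $G_\epsilon$ are just infinite by Lemma~\ref{branch}(iv).

\emph{(c) If $G_\epsilon \cong G_\delta$, then $\epsilon=\delta$.}

Let $\mu$ be the uniform product measure on $\Omega$. It is invariant under $\Aut(\mathcal{T})$, and by transitivity it is the only Borel probability measure invariant under $P$. The stabiliser of $\xi$ in $G_\epsilon$ is $P_\xi\Sigma_\epsilon$. By Lemma~\ref{branch}(v), its orbits on $\Omega \setminus \{\xi\}$ are the sets $\bigcup_{x \in O}e^{n-1}x\Omega$, where $n \ge 1$ and $O$ is an orbit of $\rho_{\epsilon_n}(\Sigma)$ on $A \setminus \{e\}$. Such a set has measure $|O||A|^{-n}$, and $|O| \le 6<|A|$. So exactly $c_{\epsilon_n}-1$ orbits have measure $|A|^{-n}$.

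By Lemma~\ref{branch}(ii) and (iii), the subgroups $v*P'$ of $P$ have open orbits on $v\Omega$, so Theorem~\ref{rubin} applies. An isomorphism $G_\epsilon \to G_\delta$ is therefore conjugation by a homeomorphism $h$. The measure $h_*\mu$ is $G_\delta$-invariant, so it equals $\mu$. After composing $h$ with an element of $P$, we may assume $h(\xi)=\xi$. Then $h$ matches the orbits of the two stabilisers of $\xi$ and preserves their measures. Hence $c_{\epsilon_n}=c_{\delta_n}$ for all $n$, and $\epsilon=\delta$ by Lemma~\ref{finite}(iv).\end{proof}

\begin{rem}Step (a) shows that the action of $\Sigma$ on $P/\Phi(P)$ is independent of $\epsilon$. So the example also contradicts the extension theorem \cite[Theorem 1.2]{ReiA}, from which \cite[Corollary 1.3]{ReiA} is deduced. The argument given there lifts an isomorphism $G/P_i \to G^*/P_i$ one step at a time along the lower $p$-central series $(P_i)$ of $P$, by comparing two cohomology classes on $S/P_i$. The comparison treats the isomorphism as the identity on $S/P_i$, but the lift it produces need not be the identity on $S/P_{i+1}$.\end{rem}

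\end{document}
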